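\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title{Minimal penalties are code lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analysis of penalized maximum likelihood, and of order estimation in
particular, rests on exponential inequalities for the generalized
likelihood ratio. Entropy and coding arguments give sufficient
conditions for such inequalities. We give a condition that is necessary
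and sufficient for every i.i.d.\ model. Up to constants, a penalty
satisfies the exponential inequality with a Hellinger margin if and only
if the penalized likelihood ratio is bounded, sample by sample, by a
power of a Bayes factor. No entropy, smoothness, convexity or
boundedness assumption is made. For penalties of order at least
$\log\log n$, one prior serves for all sample sizes, and the minimal
penalties are the regrets of mixture codes. The proof rests on a
comparison theorem for convex functions of the empirical measure whose
leading constant is arbitrarily close to one.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X_1,X_2,\ldots$ are independent with density $f^\star$,
and that a density is chosen from a family $\MM$ by maximizing
$\ell_n(f)-\pen(n,f)$, where $\ell_n$ is the log-likelihood. If $\MM$ is
a union of nested models and the penalty depends on the index of the
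model, this is an order estimator. If the penalty does not depend on
$f$, it is the maximum likelihood estimator. In both cases one needs to
know how large a penalty must be in order to dominate
$\ell_n(f)-\ell_n(f^\star)$ simultaneously for all $f\in\MM$.
Csisz\'ar and Shields \cite{CS00} asked for the smallest penalty in
Markov order estimation. For i.i.d.\ data, Gassiat and van Handel
\cite{GvH13} found its order in models whose local bracketing entropy is
that of a Euclidean ball. The subject of this paper is the corresponding
question for an \emph{arbitrary} model.

Two general methods are available. The first is chaining under an
entropy assumption \cite{BM93,WS95,BBM99,vdG00,GvH13}. Its output is
that, outside an event of exponentially small probability, the
log-likelihood ratio of every $f$ is at most the penalty minus a
multiple of $n\,h(f,f^\star)^2$, where $h$ is the Hellinger distance. We
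call a penalty with this property \emph{valid}. Entropy conditions are
sufficient for validity, but they are not necessary.

The second method compares the likelihood with a code. Barron and Cover
\cite{BC91} treated countable models whose penalty is a multiple of a
code length. Barron, Huang, Li and Luo \cite{BHLL08}, and Chatterjee and
Barron \cite{CB14}, extended this to uncountable models by asking that
the penalized likelihood be dominated, for all data, by that of a
countable family. They verified the domination for particular penalties.
Once it is known, no probability beyond Markov's inequality is needed.
Coding might therefore be expected to be the weaker method. Indeed,
universal codes give poor penalties in order estimation, which is
attributed in \cite{GvH13} to Rissanen's lower bound \cite{Ris86}.

Our main result is that coding is never weaker, provided that the code
used in the proof may depend on $f^\star$. For every model and every
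valid penalty there is a countable mixture of i.i.d.\ laws, with
likelihood ratio $B_n$ against $f^\star$, such that
$$
 \ell_n(f)-\ell_n(f^\star)+c\,n\,h(f,f^\star)^2
 \le \frac1c\,\{\pen(n,f)+1+\log^+B_n\}
$$
for all $f\in\MM$ and almost all data. The constant $c>0$ depends only
on the constant in the definition of validity. Conversely, this bound
implies validity. Hence every inequality of this kind, however it was
obtained, is explained by a single prior. Any nonnegative statistic of
mean one is of course the likelihood ratio of \emph{some} law of the
sample, a fact that underlies the complexity of Gr\"unwald and Mehta
\cite{GM19}. The content of the theorem is that a mixture of i.i.d.\
laws will do.

Vapnik and Chervonenkis \cite{VC91} obtained necessary and sufficient
conditions for one-sided uniform laws of large numbers, and applied them
to maximum likelihood. These concern bounded classes and do not address
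rates. The closest quantitative results belong to the theory of suprema
of random processes. By Talagrand's theorem \cite{Tal87,Tal21}, large
values of a Gaussian supremum are explained by a union bound over
half-spaces. Van Handel \cite{vH25}, building on Liu \cite{Liu25},
extended the associated comparison to all convex functions. Bednorz and
Lata{\l}a \cite{BL14} characterized Bernoulli suprema. The work of
Bednorz and Martynek \cite{BM22} leads to a decomposition of two-sided
empirical suprema into a chaining part and a positive part
\cite[Theorem 6.8.3]{Tal21}, and Park and Pham \cite{PP24} proved the
union bound principle for positive processes.

These theorems lose a constant factor in front of the centered process.
We cannot afford this. A log-likelihood ratio is a centered process
minus a drift, and a valid penalty may owe its validity to a drift that
exceeds the supremum of the process by only one percent. Moreover, only
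upper deviations are controlled, and the lower ones may be far larger.
We therefore prove a one-sided theorem in which the factor is
arbitrarily close to one, at the price of a constant factor in the
sample size. The proof uses the distributional Bernoulli theorem of Liu
and Zadik \cite{LZ26}, and a version of the kernel method of Li
\cite{Li26} and Fang and Wang \cite{FW26}. The new steps are a dichotomy
for marked samples (Proposition \ref{prop:dich}) and an iteration based
on it (Proposition \ref{prop:L1}).

The results have limits. They characterize exponential inequalities with
a margin, rather than consistency itself, and Example \ref{ex:margin}
shows that the margin cannot be omitted. The prior is obtained by
duality, and the constants are far from sharp.

Section \ref{sec:main} states the results on likelihood ratios and the
comparison theorems behind them. Section \ref{sec:order} turns to
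minimal penalties and order estimation. All proofs are in the
appendices.

\section{Likelihood ratios and Bayes factors}
\label{sec:main}

\subsection{Setting and notation}

Fix a measure space $(E,\mathcal{E},\mu)$ and a probability density
$f^\star$. The observations $X_i$ are i.i.d.\ with law $P=f^\star d\mu$,
and $P_n=\frac1n\sum_{i\le n}\delta_{X_i}$. The integral of $g$ against
a measure $m$ is written $mg$. Let $\MM$ be any family of probability
densities. Its members may vanish, and it need not contain $f^\star$.
Put
$$
 \ell_n(f)=\sum_{i=1}^n\log f(X_i),\qquad
 h(f,f^\star)^2=\int(\sqrt f-\sqrt{f^\star})^2\,d\mu\le2 .
$$
As in \cite{GvH13}, a supremum of uncountably many random variables
means the essential supremum, so it is attained along a countable
subfamily. A \emph{penalty} is a function $\pen(n,f)\in[0,\infty]$ that
is nondecreasing in $n$. For $0<c\le1/3$ let
$$
 Z_n(c)=\sup_{f\in\MM}\left\{\ell_n(f)-\ell_n(f^\star)
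 +c\,n\,h(f,f^\star)^2-\frac{\pen(n,f)}{c}\right\}.
$$
This quantity is nondecreasing in $c$.

\begin{defn}
A penalty is \emph{valid} if, for some $0<c\le1/3$,
\begin{equation}
\label{eq:valid}
 \PP[Z_n(c)\ge\alpha]\le c^{-1}e^{-c\alpha}
 \qquad\text{for all }\alpha\ge0,\ n\ge1.
\end{equation}
\end{defn}

For instance, if $f^\star\in\MM$ and $\pen(n,f)=n\varepsilon_n^2$ is
valid, then the maximum likelihood estimator is within Hellinger
distance $O(\varepsilon_n+n^{-1/2})$ of $f^\star$, with exponential
tails. This is the form of the classical rate theorems
\cite{WS95,vdG00}.

A \emph{prior} $\Pi$ consists of countably many weights $\pi_j\ge0$ of
sum one and probability densities $f_j$ that vanish where $f^\star$
does. The $f_j$ need not lie in $\MM$. The \emph{Bayes factor}
$$
 B_n=\sum_j\pi_j\prod_{i=1}^n\frac{f_j(X_i)}{f^\star(X_i)}
$$
is a nonnegative martingale of mean one. Its logarithm is the code
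length saved by using the mixture in place of $f^\star$.

\subsection{Fixed sample size}

\begin{thm}
\label{thm:fixed}
A penalty is valid if and only if there is $0<c\le1/3$ such that, for
every $n\ge1$, some prior satisfies
\begin{equation}
\label{eq:code}
 Z_n(c)\le\frac{1+\log^+B_n}{c}\quad\text{a.s.}
\end{equation}
The constant in each of \eqref{eq:valid} and \eqref{eq:code} can be
taken to depend only on the constant in the other.
\end{thm}

The constants do not depend on $E$, $f^\star$, $\MM$ or the penalty.
Since the penalty may be infinite beyond a given sample size, this is a
nonasymptotic statement. On a countable alphabet, \eqref{eq:code} is an
inequality for every sequence of positive probability, however atypical.

\subsection{Pathwise fluctuations}

The prior in Theorem \ref{thm:fixed} depends on $n$. The dependence can
be removed as soon as the penalty is at least $\log\log n$.

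\begin{thm}
\label{thm:path}
Suppose that $\pen(n,f)\ge\log\log(n+2)$ for all $n$ and $f$. The
following are equivalent, with constants that depend only on one
another.
\begin{enumerate}
\item The penalty is valid.
\item For some $c$, a single prior satisfies \eqref{eq:code} for all
$n\ge1$.
\item For some $c$, we have
$\PP[\sup_{n\ge1}Z_n(c)\ge\alpha]\le c^{-1}e^{-c\alpha}$ for all
$\alpha\ge0$.
\end{enumerate}
\end{thm}

The order $\log\log n$ cannot be lowered, by the law of the iterated
logarithm for a Gaussian mean. The next example shows that the Hellinger
term is also needed.

\begin{example}
\label{ex:margin}
Fix $n$ and an integer $M\ge ne^n$. Let $f^\star$ be uniform on
$\{1,\ldots,n\}\times\{1,\ldots,M\}$, and add one extra symbol to the
alphabet. For each map $s:\{1,\ldots,n\}\to\{1,\ldots,M\}$, let $f_s$
equal $e^{1/\sqrt n}f^\star$ on the graph of $s$ and put its remaining
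mass on the extra symbol. If $j\le n$ observations lie on one graph,
then their first coordinates are distinct or two observations coincide.
Therefore
$$
 \EE\sup_se^{\ell_j(f_s)-\ell_j(f^\star)}
 \le e^{j/\sqrt n}\big(e^{-j(j-1)/2n}+e^{-n}\big)\le4,\qquad j\le n.
$$
So without the Hellinger term, \eqref{eq:valid} holds up to time $n$
with zero penalty and $c=1/4$. Now condition on the event that all $n$
first coordinates are distinct. On this event
$\sup_s\{\ell_n(f_s)-\ell_n(f^\star)\}=\sqrt n$. By the inequality of
arithmetic and geometric means, every Bayes factor has conditional mean
at most one. Thus the analogue of \eqref{eq:code} forces
$c\le n^{-1/2}$.
\end{example}

\subsection{Convex functions of the empirical measure}

Let $\beta_i$ be independent Bernoulli variables of mean $p$,
independent of the observations, and write
$$
 P_{N,p}=\frac1{Np}\sum_{i=1}^N\beta_i\delta_{X_i}
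$$
for the empirical measure of a random subsample. The preceding theorems
are deduced from the following one.

\begin{thm}
\label{thm:dom}
For every $0<\delta<1$ there is $0<p\le1/2$, depending only on $\delta$,
with the following property. Let
$\Psi(m)=0\vee\sup_{j\ge1}\{mg_j+c_j\}$ with $g_j\in L^1(P)$ and
$c_j\in\mathbb{R}$. If $1\le N\le pn$ and $\EE\Psi(P_{N,p})<\infty$,
then some prior satisfies
$$
 \Psi\big((1-\delta)P_n+\delta P\big)\le7\,\EE[\Psi(P_{N,p})]\,B_n
 \quad\text{a.s.}
$$
\end{thm}

Theorem \ref{thm:dom} is dual to a comparison between dependent and
independent samples. Let $E$ be finite, let $P$ have full support, and
let $K\ge1$. Call $E$-valued random variables $\xi_1,\ldots,\xi_n$, with
empirical measure $\bar\xi$, \emph{$K$-pseudorandom} if
\begin{align}
\label{eq:spread}
 \PP[\xi_i=x_i\text{ for all }i\in A]&\le K^{|A|}\prod_{i\in A}P(x_i)
 &&\text{for all }A\text{ and }(x_i)_{i\in A},\\
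\label{eq:bern}
 \EE\exp(\bar\xi\varphi-P\varphi)&\le\exp(KP\varphi^2/n)
 &&\text{whenever }|\varphi|\le n/K .
\end{align}
The second condition is Bernstein's bound for one function at a time.

\begin{thm}
\label{thm:comp}
For every $K\ge1$ and $0<\delta<1$ there is $0<p\le1/2$, depending only
on $K$ and $\delta$, such that
$$
 \EE\Psi\big((1-\delta)\bar\xi+\delta P\big)\le\EE\Psi(P_{N,p})
$$
for every $K$-pseudorandom sequence of length $n$, every $1\le N\le pn$,
and every convex $\Psi:\mathbb{R}^E\to\mathbb{R}$.
\end{thm}

\section{Minimal penalties and order estimation}
\label{sec:order}

\subsection{Minimal penalties}

A prior $\Pi$ and a constant $c$ define a penalty
$$
 \pen_{\Pi,c}(n,f)=\max_{j\le n}\ \esssup
 \Big(c\,\{\ell_j(f)-\ell_j(f^\star)\}+c^2j\,h(f,f^\star)^2
 -\log^+B_j\Big)^+,
$$
where the essential supremum is over the data. This is a worst-case
regret. The savings of the mixture code are compared with a fraction of
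the savings of $f$, increased by the margin.

\begin{cor}
\label{cor:min}
Every penalty $\pen_{\Pi,c}$ is valid. Conversely, if
$\pen(n,f)\ge\log\log(n+2)$ is valid, then $\pen_{\Pi,c}\le\pen+1$ for
some prior $\Pi$ and some $c$ that depends only on the constant in
\eqref{eq:valid}.
\end{cor}

Above the level $\log\log n$, the search for a minimal valid penalty is
thus, up to constants, the search for a good prior.

\subsection{Order estimation}

Let $\MM$ be the union of models $\MM_1\subseteq\MM_2\subseteq\cdots$,
and let $q(f)$ be the least $q$ with $f\in\MM_q$. Assume that
$f^\star\in\MM_{q^\star}$ is at positive Hellinger distance from
$\MM_{q^\star-1}$, where $\MM_0=\varnothing$. Given numbers
$\pen(n,q)\ge0$, consider
$$
 \hat q_n=\argmax_{q\ge1}\Big\{\sup_{f\in\MM_q}\ell_n(f)-\pen(n,q)\Big\},
$$
with no upper bound on $q$. We write $\hat q_n=q^\star$ when $q^\star$
is the unique maximizer.

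\begin{cor}
\label{cor:order}
Let $\omega(n,q)\ge\log\log(n+2)$ be finite and nondecreasing in $n$ and
$q$, and suppose that $\omega(n,q(f))$ is valid. There are a prior and a
constant $C$, the latter depending only on the constant in
\eqref{eq:valid}, for which the following holds. If
$$
 \pen(n,q)-\pen(n,q^\star)\ge C\omega(n,q)\quad(q>q^\star),\qquad
 \pen(n,q^\star)+\omega(n,q^\star)=o(n),
$$
then for all large $n$ we have $\hat q_n=q^\star$ a.s.\ on the event
$\{\log B_n<\omega(n,q^\star)\}$. In particular $\hat q_n\to q^\star$
a.s., and for all large $n_0$
$$
 \PP[\hat q_n\ne q^\star\text{ for some }n\ge n_0]
 \le e^{-\omega(n_0,q^\star)}.
$$
\end{cor}

Thus one martingale accounts for every late error of the estimator, in
either direction and at every order. The prior depends on $f^\star$, so
there is no conflict with Rissanen's bound. The estimator itself does
not use the prior.

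\appendix

\section{Proof of Theorems \ref{thm:fixed} and \ref{thm:path}}

In this appendix we assume Theorem \ref{thm:dom}. For measurable
$u:E^n\to[0,\infty]$, let $\kappa(u)$ be the infimum of $\sum_jw_j$ over
all sequences $w_j\ge0$ and $\varphi_j\ge0$ such that $P\varphi_j=1$ and
$u(x)\le\sum_jw_j\prod_i\varphi_j(x_i)$ for $P^n$-a.e.\ $x$. If
$\kappa(u)<t$, then $u\le tB_n$ for some prior. The functional $\kappa$
is monotone, homogeneous and countably subadditive.

\begin{lem}
\label{lem:kappa}
We have $P^nu\le\kappa(u)\le n^nP^nu$ and
$\kappa(\liminf_lu_l)\le\liminf_l\kappa(u_l)$.
\end{lem}

\begin{proof}
The lower bound follows by integration. For the indicator of a nonnull
rectangle $A_1\times\cdots\times A_n$, the upper bound follows by taking
$\varphi=\frac1n\sum_i1_{A_i}/P(A_i)$. Every $u$ lies below a countable
nonnegative combination of indicators of rectangles whose integral is
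arbitrarily close to $P^nu$. This gives the upper bound in general.

For the last claim, assume the right side is finite. The functions
$v_l=\inf_{j\ge l}u_j$ have bounded integrals and increase to
$v=\liminf u_l$, so $P^n(v-v_l)\to0$. Now use
$\kappa(v)\le\kappa(v_l)+n^nP^n(v-v_l)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:fixed} and \ref{thm:path}]
By Markov's inequality, \eqref{eq:code} gives
$\PP[Z_n(c)\ge\alpha]\le e^{1-c\alpha}$, hence \eqref{eq:valid}. The
maximal inequality for nonnegative martingales gives
(2)$\Rightarrow$(3) in the same way, and (3)$\Rightarrow$(1) is trivial.

Assume now \eqref{eq:valid}. As our constants will depend only on $c$,
we may take $\MM$ to be countable. Write
$\Delta_j(f)=\ell_j(f)-\ell_j(f^\star)$, $h_f=h(f,f^\star)$,
$\lambda=c/2$ and $A=1+1/c$. Integrating \eqref{eq:valid} gives
$\EE e^{\lambda Z_j(c)}\le A$. Since the penalty is monotone,
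\begin{equation}
\label{eq:mom}
 \EE\sup_f\exp\{\lambda\Delta_j(f)+\lambda^2jh_f^2-\pen(N,f)\}\le A,
 \qquad0\le j\le N.
\end{equation}

\textbf{Step 1} (\emph{removing zeros}). Let
$$
 g_f=\log\frac{1+3(f/f^\star)^\lambda}{4}\in L^1(P).
$$
By concavity, $g_f\ge\frac{3\lambda}4\log(f/f^\star)$. The function
$s\mapsto\log\frac{1+3s^{2\lambda}}4-\frac{3\lambda}2(s-1)$ vanishes to
second order at $1$, is bounded on $[0,2]$, and is at least $-(s-1)$ for
$s\ge2$. It is therefore at least a negative constant times $(s-1)^2$.
For $s=\sqrt{f/f^\star}$ we have $P(s-1)=-h_f^2/2$ and
$P(s-1)^2\le h_f^2$. Hence $Pg_f\ge-C_\lambda h_f^2$, where $C_\lambda$
depends only on $\lambda$. Fix $0<\delta\le1/4$ with
$2\delta C_\lambda\le\lambda^2/4$, and let $p$ be given by Theorem
\ref{thm:dom}.

\textbf{Step 2} (\emph{the convex function}). Let $n_1\ge1/p$,
$N=\lfloor pn_1\rfloor$ and $k=Np$. The function
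$$
 \Psi(m)=\sup_f\exp\{k\,mg_f+\tfrac12\lambda^2kh_f^2-\pen(N,f)\}
$$
has the form required in Theorem \ref{thm:dom}, because
$e^z=\sup_{a\in\mathbb{Q}}e^a(1+z-a)$. Form a set $S$ by retaining each
$i\le N$ with $\beta_i=1$ independently with probability $3/4$. Then
$\exp(kP_{N,p}g_f)$ is the conditional mean of
$\prod_{i\in S}(f/f^\star)^\lambda(X_i)$. The set $S$ is independent of
the observations, and $|S|$ is binomial with parameters $N$ and $3p/4$.
By \eqref{eq:mom} and $h_f^2\le2$,
$$
 \EE\Psi(P_{N,p})\le A\big(1+\EE e^{\lambda^2k-2\lambda^2|S|}\big)\le2A.
$$
The last step uses $\lambda^2\le\frac34(1-e^{-2\lambda^2})$.

\textbf{Step 3} (\emph{a prior for a block of sample sizes}). Theorem
\ref{thm:dom} gives a prior with
$\Psi((1-\delta)P_{n_1}+\delta P)\le14AB_{n_1}$. Let
$(1-\delta)n_1\le n\le n_1$ and condition on $X_1,\ldots,X_n$. By
Jensen's inequality, $\Psi(sP_n+(1-s)P)\le14AB_n$, where
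$s=(1-\delta)n/n_1\ge1-2\delta$. As $N\le n$, Step 1 yields
$$
 \frac{3\lambda sk}{4n}\,\Delta_n(f)+\frac{\lambda^2k}4\,h_f^2-\pen(n,f)
 \le\log(14AB_n)\qquad\text{for all }f .
$$
The coefficient of $\Delta_n(f)$ is at least $3\lambda p^2/16$. Dividing
by it gives \eqref{eq:code} on the whole block, with a new constant that
depends only on $c$. For $n<1/p$, Lemma \ref{lem:kappa} directly gives a
prior with $e^{\lambda Z_n(c)}\le2n^nAB_n$. This proves Theorem
\ref{thm:fixed}.

\textbf{Step 4} (\emph{one prior}). Partition the integers into
singletons below $1/p$ and consecutive blocks
$[n_0,\lfloor n_0/(1-\delta)\rfloor]$ thereafter. The block containing
$n$ has index $j\le C\log(n+2)$, with $C$ depending only on $c$. Mix the
priors of the blocks with weights $1/(j(j+1))$. The loss in
$\log^+B_n$ is at most $\log(2C^2)+2\log\log(n+2)$. It is absorbed by
the penalty when the constant is decreased. This proves
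(1)$\Rightarrow$(2).
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}

In this appendix we assume Theorem \ref{thm:comp}. The link between the
two theorems is that a measure on which all Bayes factors are small is
part of the law of a pseudorandom sequence.

\begin{lem}
\label{lem:complete}
Let $E$ be finite and let $P$ have full support. Let $\Gamma\ge0$ be a
permutation invariant measure on $E^n$ such that
$\int\prod_i\varphi(x_i)\,d\Gamma\le(P\varphi)^n$ for all $\varphi\ge0$.
Then there is a $K_0$-pseudorandom sequence whose law is at least
$\Gamma/6$, where $K_0$ is a universal constant.
\end{lem}

\begin{proof}
The mass $|\Gamma|$ is at most one. Let $\Gamma_a$ be the marginal on
$a$ coordinates. Given $y\in E^a$, take
$\varphi=1+\sum_{j\le a}1_{\{y_j\}}/(nP(y_j))$. Expand the product and
keep the terms in which each $j$ occurs exactly once. This gives
$$
 \frac{n(n-1)\cdots(n-a+1)}{n^a}\,\frac{\Gamma_a(y)}{P^a(y)}
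 \le\Big(1+\frac an\Big)^n\le e^a .
$$
The first factor is at least $a!/a^a\ge e^{-a}$. Thus
$\Gamma_a\le e^{2a}P^a$, and also $\Gamma_1\le eP$. So
$Q=(6P-\Gamma_1)/(6-|\Gamma|)$ is a probability measure and $Q\le2P$.
Let $\xi$ have law $\Gamma/6+(1-|\Gamma|/6)Q^n$. Each $\xi_i$ has law
$P$, and \eqref{eq:spread} holds with $K=8$.

To prove \eqref{eq:bern}, let $|\varphi|\le1$, $\sigma^2=nP\varphi^2$
and $S_\varphi=\sum_i(\varphi(\xi_i)-P\varphi)$. The hypothesis and the
bound $e^z\le1+z+z^2$ for $z\le1$ give
$\int e^{\pm S_\varphi}d\Gamma\le e^{\sigma^2}$. As
$|z|\le\sigma^2+e^{|z|-\sigma^2}$, we get
$\int|S_\varphi|\,d\Gamma\le\sigma^2+2$, and hence
$n|Q\varphi-P\varphi|\le(\sigma^2+2)/5$. It follows that
$\int e^{\pm S_\varphi}dQ^n\le\exp\{(\sigma^2+2)/5+2\sigma^2\}$, so that
\begin{equation}
\label{eq:pref}
 \EE e^{|S_\varphi|}\le4e^{3\sigma^2}.
\end{equation}

We claim that $\EE e^{S_\varphi/3}\le e^{C\sigma^2}$ for a universal
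$C$. For $\sigma\ge1$ this follows from \eqref{eq:pref}. For
$0<\sigma<1$, put $\varphi_1=\varphi1_{|\varphi|\le\sigma}$ and
$\psi=|\varphi-\varphi_1|$. Then $nP\psi\le\sigma$ and
$$
 |S_\varphi|\le|S_{\varphi_1}|+\sum_i\psi(\xi_i)+\sigma .
$$
Let $F(z)=e^z-1-z$. For $z\ge0$ we have $F(\sigma z)\le\sigma^2F(z)$. So
$F(\sigma)\le\sigma^2$, and \eqref{eq:pref} applied to
$\varphi_1/\sigma$ gives $\EE F(|S_{\varphi_1}|)\le4e^3\sigma^2$. By
\eqref{eq:spread},
$$
 \EE F\Big(\sum_i\psi(\xi_i)\Big)
 =nPF(\psi)+\sum_{|A|\ge2}\EE\prod_{i\in A}(e^{\psi(\xi_i)}-1)
 \le\sigma^2+\sum_{a\ge2}\frac{(16\sigma)^a}{a!}.
$$
Convexity now gives $\EE F(|S_\varphi|/3)\le C\sigma^2$. Since
$\EE S_\varphi=0$, the claim follows. Rescaling $\varphi$ gives
\eqref{eq:bern} with $K_0=8\vee9C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Take $p$ from Theorem \ref{thm:comp} with $K=K_0$, and let
$u=\Psi((1-\delta)P_n+\delta P)$. It is enough to show that
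$\kappa(u)\le6\,\EE\Psi(P_{N,p})$. (If the right side is zero, then
$u=0$ a.s.)

Suppose first that $E$ and the family $(g_j)$ are finite, and discard
the points of probability zero. The convex hull of the functions
$\prod_i\varphi(x_i)$ with $\varphi\ge0$ and $P\varphi=1$ is compact. If
$0<t<\kappa(u)$, then $u/t$ can be strictly separated from the closed
convex set of functions that lie below a member of this hull. This gives
$\Gamma\ge0$ with $\int\prod_i\varphi(x_i)\,d\Gamma\le(P\varphi)^n$ for
all $\varphi\ge0$ and $\int u\,d\Gamma>t$. Both properties are preserved
when $\Gamma$ is averaged over permutations. By Lemma
\ref{lem:complete}, $\Psi\ge0$, and Theorem \ref{thm:comp},
$$
 t<\int u\,d\Gamma\le6\,\EE\Psi((1-\delta)\bar\xi+\delta P)
 \le6\,\EE\Psi(P_{N,p}).
$$

For general $E$ and a finite family, replace the $g_j$ by their
conditional expectations along increasing finite partitions that
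generate $\sigma(g_1,g_2,\ldots)$. By Jensen's inequality this does not
increase $\EE\Psi(P_{N,p})$, and the corresponding functions $u$
converge a.e. Lemma \ref{lem:kappa} gives the bound in the limit. The
same lemma then allows us to pass to a countable family.
\end{proof}

\section{Proof of Theorem \ref{thm:comp}}

We must couple $\xi$ with an independent sample that gives almost the
same value to a random function $g$ depending on $\xi$. We first
construct an i.i.d.\ sample that contains a fixed fraction of the points
$\xi_i$. We then improve it by a bounded number of biased thinnings,
each of which leaves the sample i.i.d.

\subsection{Preliminaries}

Throughout this appendix $E$ is finite, $C$ denotes a universal constant
that may change from line to line, and the probability space is enlarged
as needed. Adjoin a symbol $\partial$ to $E$, and extend functions on
$E$ by zero at $\partial$. A \emph{sample of type $(N,p)$} is an i.i.d.\
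sequence $Y_1,\ldots,Y_N$ with law $pP+(1-p)\delta_\partial$. It may
depend in any way on the other variables present. Its \emph{size} is
$k=Np$. The measure $\bar Y=k^{-1}\sum_i\delta_{Y_i}$, restricted to
$E$, has the law of $P_{N,p}$.

A random signed measure $\zeta$ on $E$ is an \emph{$m$-noise} if
$$
 \EE e^{\zeta\varphi}\le e^{P\varphi^2/m}\qquad\text{whenever }
 |\varphi|\le m .
$$
Then $\pm\zeta$ are $m'$-noises for all $m'\le m$. If $Y$ has size $k$,
then $\bar Y-P$ is a $k$-noise, and \eqref{eq:bern} says that
$\bar\xi-P$ is an $(n/K)$-noise. For a bounded random function $a$ on
$E$, let
$$
 \|a\|_m=\sup\EE[\zeta a],
$$
where the supremum is over all $m$-noises and all their couplings with
$a$. If $\zeta$ is an $Lm$-noise with $L\ge1$, then $\sqrt L\,\zeta$ is
an $m$-noise. Hence
\begin{equation}
\label{eq:scale}
 \|a\|_{Lm}\le L^{-1/2}\|a\|_m .
\end{equation}

We write $I$ for mutual information. The variational formula for
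relative entropy gives
\begin{equation}
\label{eq:DV}
 \EE F(S,V)\le I(S;V)\qquad\text{if }\EE e^{F(s,V)}\le1
 \text{ for every fixed }s .
\end{equation}
Let $Y$ have size $k$ and let $\psi:E\to[0,1]$ be random. Since
$1-e^{-z}\ge z/2$ and $e^z-1\le2z$ on $[0,1]$, \eqref{eq:DV} gives
\begin{equation}
\label{eq:transfer}
 \EE P\psi\le2\,\EE\bar Y\psi+\frac{2I(\psi;Y)}k,\qquad
 \EE\bar Y\psi\le2\,\EE P\psi+\frac{I(\psi;Y)}k .
\end{equation}
If $z_1,\ldots,z_N\ge0$ are fixed and $A$ is a uniformly random set of
$r$ indices, Maclaurin's inequality gives
\begin{equation}
\label{eq:mac}
 \EE\prod_{i\in A}z_i\le\Big(\frac1N\sum_iz_i\Big)^r
 \le\exp\Big\{\frac rN\sum_i(z_i-1)\Big\}.
\end{equation}

\begin{lem}
\label{lem:thin}
Let $\nu,\nu'$ be random measures such that $\nu-P$ is an $s$-noise and
$\EE[e^{\nu'\varphi}\mid\nu]\le\exp\{\nu(\varphi+\varphi^2/s)\}$ for
$|\varphi|\le s$. Then $\nu'-P$ is an $(s/5)$-noise.
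\end{lem}

\begin{proof}
For $|\varphi|\le s/5$, the function $\psi=\varphi+\varphi^2/s$
satisfies $|\psi|\le2|\varphi|\le s$. So
$\log\EE e^{\nu'\varphi}\le P\psi+P\psi^2/s\le P\varphi+5P\varphi^2/s$.
\end{proof}

\subsection{An initial coupling}

The next lemma adapts the argument of \cite{Li26,FW26} from random
subsets to sequences. The orders in it may be random.

\begin{lem}
\label{lem:seed}
Let $\xi$ satisfy \eqref{eq:spread} and put $\theta=1/(2K+1)$. Let $V$
be a finitely valued random variable that determines $\xi$ and total
orders $\preceq_1,\ldots,\preceq_n$ on $E$. There are laws
$Q_1,\ldots,Q_n$ on $E$, determined by $V$, and random sequences $Y',Y$
such that:
\begin{enumerate}
\item $Q_i(S)\le2P(S)$ for every initial segment $S$ of $\preceq_i$, and
$Q_i\{y:y\succeq_i\xi_i\}\ge\theta$;
\item given $V$, the law of $Y'$ is $Q_1\otimes\cdots\otimes Q_n$;
\item $Y$ has law $P^n$, and $Y_i'\preceq_iY_i$ for all $i$.
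\end{enumerate}
\end{lem}

\begin{proof}
For $x\in E$, define an inner product on $\mathbb{R}^E$ by
$$
 M_x(u,u)=(Pu)^2+\tfrac12P(u-Pu)^2+\tfrac1{2K}(u(x)-Pu)^2 .
$$
Then $M_x(1,u)=Pu$. List $E$ in increasing order for $\preceq_i$, and
apply Gram--Schmidt orthonormalization for $M_{\xi_i}$ to the indicators
of its points. This gives an orthonormal basis $(v_{i,y})_{y\in E}$ with
$v_{i,y}$ supported on $\{z:z\preceq_iy\}$. Put
$Q_i(y)=M_{\xi_i}(1,v_{i,y})^2$. These numbers sum to
$M_{\xi_i}(1,1)=1$. For a nonempty initial segment $S$,
$$
 Q_i(S)=\max\{(Pu)^2/M_{\xi_i}(u,u):u\ne0\text{ is supported on }S\}.
$$
As $M_x(u,u)\ge\frac12Pu^2$, this is at most $2P(S)$. If
$\xi_i\notin S$, then $u(\xi_i)=0$, and the maximum is at most
$(1+1/(2K))^{-1}=1-\theta$. This proves (1). Define $Y'$ by (2).

Let $M=\bigotimes_iM_{\xi_i}$. Let $u=\sum_Au_A$ be the Hoeffding
decomposition of a function on $E^n$: the term $u_A$ depends on the
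coordinates in $A$ and is $P$-centered in each of them. The terms are
$M$-orthogonal, and
$$
 M(u_A,u_A)=\sum_{A'\subseteq A}(2K)^{-|A'|}2^{-|A\setminus A'|}
 \int u_A(\xi_{A'},y)^2\,P^{A\setminus A'}(dy).
$$
By \eqref{eq:spread}, the mean of the right side is at most $P^nu_A^2$.
Thus $\EE M(u,u)\le P^nu^2$.

Fix a nonempty $G\subseteq E^n$. Let $D$ be the random set of points
that lie below some point of $G$ in the product order. The functions
$\bigotimes_iv_{i,y_i}$, $y\in D$, form an orthonormal basis of the
functions supported on $D$. The projection of $1$ on this space has
squared norm $\PP[Y'\in D\mid V]$. Therefore
$$
 P^n(G)^2=M(1,1_G)^2\le\PP[Y'\in D\mid V]\,M(1_G,1_G).
$$
Divide by $M(1_G,1_G)$ and use Jensen's inequality to obtain
$\PP[Y'\in D]\ge P^n(G)$. As $G$ is arbitrary, the Hall--Strassen
theorem \cite{Str65} gives a coupling of $(V,Y')$ with $Y\sim P^n$ that
satisfies (3).
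\end{proof}

\subsection{A dichotomy for marked samples}

Put $d_t(z)=1\wedge(z/t)^2$, so that $d_t(z+z')\le2d_t(z)+2d_t(z')$. We
use one half of the distributional Bernoulli theorem, which strengthens
the theorem of \cite{BL14}.

\begin{thm}[{Liu and Zadik \cite[Theorem 2.1]{LZ26}}]
\label{thm:LZ}
Let $\vartheta$ be a finitely valued random vector in $\mathbb{R}^r$,
and let
$$
 \mathrm{RD}(t)=\inf\Big\{I(\vartheta;\vartheta')
 +\EE\sum_{i\le r}d_t(\vartheta_i-\vartheta_i')\Big\},
$$
where the infimum is over couplings of $\vartheta$ with a copy
$\vartheta'$ of itself. Then
$$
 \int_0^\infty\mathrm{RD}(t)\,dt\le C\max\EE\sum_{i\le r}s_i\vartheta_i,
$$
where the maximum is over couplings of $\vartheta$ with a uniform random
vector $s\in\{-1,1\}^r$.
\end{thm}

Suppose that each point of a sample carries a real mark. The next
proposition shows that either a fair thinning can favor large marks, or
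the marks are close to a random function that is almost uncorrelated
with every noise.

\begin{prop}
\label{prop:dich}
There is a universal constant $C_0\ge1$ with the following property. Let
$Y$ be a sample of type $(N,p)$ and size $k$. Let $u_1,\ldots,u_N$ be
finitely valued random variables with $|u_i|\le U$, and with $u_i=0$
when $Y_i=\partial$. Let $1\le r\le N/3$, $m=rp$ and $\varepsilon>0$.
Then one of the following holds.
\begin{enumerate}
\item[(i)] After an independent uniform permutation of the pairs
$(Y_i,u_i)$, there is a uniform random vector $s\in\{-1,1\}^r$,
independent of $(Y_1,\ldots,Y_r)$, such that
$\EE\frac1m\sum_{i\le r}s_iu_i\ge\varepsilon$.
\item[(ii)] For each of the two choices $v=u$ and $v=u^+$, there is a
random function $a:E\to[-U,U]$, determined by $(Y,u)$, such that
$$
 \EE\frac1k\sum_{i\le N}|v_i-a(Y_i)|+\|a\|_m\le C_0\varepsilon .
$$
For $v=u^+$ it can be taken nonnegative.
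\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ denote $(Y,u)$ before the permutation. In Steps 1--3, indices
refer to the permuted sequence, which is exchangeable. Assume that (i)
fails. Let $\vartheta=(u_1,\ldots,u_r)$, and let $\rho(t)$ be the mean
of $\mathrm{RD}(t)$ computed for the conditional law of $\vartheta$
given $Y_1,\ldots,Y_r$. The function $\rho$ is nonincreasing. Theorem
\ref{thm:LZ}, applied conditionally, gives
\begin{equation}
\label{eq:area}
 \int_0^\infty\rho(t)\,dt\le Cm\varepsilon .
\end{equation}
In Steps 1--3 we fix $t>0$ and write $\rho=\rho(t)$ and $d=d_t$. We
construct a random function $a_t:E\to[-U,U]$ such that
\begin{equation}
\label{eq:onescale}
 I(a_t;S)\le2\rho,\qquad
 \EE\frac1k\sum_{i\le N}d(u_i-a_t(Y_i))\le\frac{C\rho}m .
\end{equation}

\textbf{Step 1} (\emph{noisy labels}). We use random Fourier features,
as in \cite{RR07}. Let $\chi_i(z)=\frac12\cos(G_iz/t+O_i)$, where the
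$G_i$ are standard Gaussian, the $O_i$ are uniform on $[0,2\pi]$, and
all are independent of each other and of the preceding variables. Then
\begin{equation}
\label{eq:cos}
 \EE(\chi_i(z)-\chi_i(z'))^2=\tfrac14\big(1-e^{-(z-z')^2/2t^2}\big)
 \in\big[\tfrac1{12}d(z-z'),\tfrac14d(z-z')\big].
\end{equation}
Let $Z$ consist of $S$, the permutation and all the $\chi_i$. Given $Z$,
draw independent labels $J_i\in\{-1,1\}$ with means $\chi_i(u_i)$. The
relative entropy between two signs with means
$x,y\in[-\frac12,\frac12]$ lies between $\frac12(x-y)^2$ and
$\frac43(x-y)^2$.

Let $R=(Y_i,\chi_i)_{i\le r}$ and $J=(J_i)_{i\le r}$. Draw $\vartheta'$
from any kernel depending on $(Y_1,\ldots,Y_r,\vartheta)$. Comparing the
labels with those that $\vartheta'$ would produce, we obtain
\begin{align*}
 I(J;Z\mid R)=I(J;\vartheta\mid R)
 &\le I(\vartheta';\vartheta\mid R)+I(J;\vartheta\mid\vartheta',R)\\
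 &\le I(\vartheta';\vartheta\mid Y_1,\ldots,Y_r)
 +\tfrac13\EE\sum_{i\le r}d(\vartheta_i-\vartheta_i').
\end{align*}
Hence $I(J;Z\mid R)\le\rho$.

\textbf{Step 2} (\emph{prediction}). Conditioning decreases entropy. By
the chain rule and exchangeability,
$$
 \rho\ge r\,I(J_r;Z\mid R,J_1,\ldots,J_{r-1})
 \ge\frac r2\,\EE\big(\chi_r(u_r)-\EE[J_r\mid L,Y_r,\chi_r]\big)^2,
$$
where $L=(Y_i,\chi_i,J_i)_{i<r}$. The function $\chi_r$ is independent
of $(L,Y_r,u_r)$. For $y\in E$, let $a_L(y)$ be a possible value $z$ of
the marks that minimizes the mean square distance, over $\chi_r$,
between $\chi_r(z)$ and $\EE[J_r\mid L,Y_r=y,\chi_r]$. The triangle
inequality and \eqref{eq:cos} give
$\EE\,d(u_r-a_L(Y_r))\le C\rho/r$.

Define $R',J',L'$ in the same way from the indices $r+1,\ldots,2r$. The
remaining points $Y''=(Y_i)_{i>2r}$ form a sample of size
$k''=(N-2r)p\ge m$. By exchangeability,
\begin{equation}
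\label{eq:test}
 \EE\frac1{k''}\sum_{i>2r}d(u_i-a_L(Y_i))\le\frac{C\rho}m ,
\end{equation}
and the same holds with $L'$ in place of $L$.

\textbf{Step 3} (\emph{a replica}). The function $a_L$ may carry much
information about $S$, since $L$ contains sample points. We replace it
by one that does not. The variables $R,R',Y''$ are independent, and
$J,J'$ are independent given $Z$. Therefore
\begin{align*}
 I(L;L')&\le I(R;J'\mid R')+I(J;R',J'\mid R)\le2\rho,\\
 I(L,L';Y'')&\le I(J,J';Z\mid R,R')\le2\rho .
\end{align*}
By \eqref{eq:test} for $L$ and for $L'$, we have
$\EE\bar Y''d(a_L-a_{L'})\le C\rho/m$. The first inequality of
\eqref{eq:transfer} gives $\EE Pd(a_L-a_{L'})\le C\rho/m$.

Draw $\tilde L$ from the conditional law of $L'$ given $L$,
independently of everything else given $L$, and put $a_t=a_{\tilde L}$.
Then
$$
 I(a_t;Z)\le I(\tilde L;L)=I(L';L)\le2\rho .
$$
The pairs $(L,\tilde L)$ and $(L,L')$ have the same law, so
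$\EE Pd(a_L-a_t)\le C\rho/m$. Also
$I(L,\tilde L;Y'')=I(L;Y'')\le2\rho$. The second inequality of
\eqref{eq:transfer} gives $\EE\bar Y''d(a_L-a_t)\le C\rho/m$. Thus
\eqref{eq:test} holds with $a_t$ in place of $a_L$.

It remains to include the first $2r$ indices. The original positions of
the points of $Y''$ form a uniform random set $A$ of $N-2r\ge N/3$
indices. It is independent of $S$, so
$I(A;S,a_t)\le I(a_t;Z)\le2\rho$. By \eqref{eq:mac} and \eqref{eq:DV},
$$
 \frac16\,\EE\sum_{i\le N}d(u_i-a_t(Y_i))
 \le\EE\sum_{i>2r}d(u_i-a_t(Y_i))+2\rho .
$$
This proves \eqref{eq:onescale}. Taking positive parts of $u_i$ and
$a_t$ preserves \eqref{eq:onescale}, so it holds for either choice of
$v$.

\textbf{Step 4} (\emph{chaining}). Take
$t_0>U\vee(U^2/\varepsilon)$ and $t_j=2^{-j}t_0$. Let $A_0=0$. For
$j\ge1$, let $A_j$ be a function that satisfies \eqref{eq:onescale} for
$v$ at scale $t_j$. Draw these functions independently given $S$. Put
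$e_{j,i}=d_{t_j}(v_i-A_j(Y_i))$ and $I_j=I(A_1,\ldots,A_j;S)$, so that
$I_j\le2\sum_{l=1}^j\rho(t_l)$. As $\sum_jt_j\rho(t_j)\le2\int\rho$,
\eqref{eq:area} and the choice of $t_0$ give
\begin{equation}
\label{eq:sums}
 \sum_{j\ge0}t_j\,\EE\frac1k\sum_ie_{j,i}+\sum_{j\ge1}\frac{t_jI_j}m
 \le C\varepsilon .
\end{equation}
Define $b_0=0$ and $b_j=b_{j-1}+3t_j\varphi_j$, where $\varphi_j$ is
$(A_j-b_{j-1})/(3t_j)$ truncated to $[-1,1]$. Each $b_j(y)$ lies between
$b_{j-1}(y)$ and $A_j(y)$. So $b=\lim b_j$ takes values in $[-U,U]$, and
it is nonnegative for the choice $v=u^+$. We claim that
\begin{equation}
\label{eq:point}
 |v_i-b(Y_i)|+\sum_{j\ge1}t_j\varphi_j(Y_i)^2\le12\sum_{j\ge0}t_je_{j,i}.
\end{equation}
Let $l\ge1$ be the first index with $|v_i-A_l(Y_i)|>t_l$, or $l=\infty$
if there is none. For $1\le j<l$ we have $b_j(Y_i)=A_j(Y_i)$ and
$\varphi_j(Y_i)^2\le e_{j,i}+e_{j-1,i}$. If $l=\infty$, then
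$b(Y_i)=v_i$. Otherwise $e_{l,i}=1$, $|v_i-b(Y_i)|\le8t_l$, and the
terms $j\ge l$ contribute at most $2t_l$. This proves \eqref{eq:point}.

Put $a=\EE[b\mid S]$. By \eqref{eq:sums}, \eqref{eq:point} and Jensen's
inequality, $\EE\frac1k\sum_i|v_i-a(Y_i)|\le C\varepsilon$. Let $\zeta$
be an $m$-noise coupled with $a$. Extend the coupling to $S$, and draw
the $A_j$ independently of $\zeta$ given $S$. Then
$\EE\zeta a=\EE\zeta b$ and $I(\varphi_j;\zeta)\le I_j$. By
\eqref{eq:DV} and \eqref{eq:transfer},
$$
 \EE\zeta\varphi_j\le\EE P\varphi_j^2+\frac{I_j}m
 \le2\,\EE\bar Y\varphi_j^2+\frac{3I_j}m .
$$
Multiply by $3t_j$ and sum. By \eqref{eq:sums} and \eqref{eq:point},
$\|a\|_m\le C\varepsilon$.
\end{proof}

\subsection{Improving the coupling}

\begin{prop}
\label{prop:L1}
For every $K\ge1$ and $0<\eta\le1/4$ there is $0<\alpha\le1$ with the
following property. Let $\xi$ be $K$-pseudorandom of length
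$n\ge1/\alpha$, and let $g$ be a finitely valued random function on $E$
coupled with $\xi$. Then there is a sample $Y$ of some type $(N,p)$,
with $N\ge\alpha n$ and $p\ge\alpha$, such that
$$
 \EE\bar\xi g\le\EE\bar Yg+30\eta\,\EE(\bar\xi+P)|g| .
$$
\end{prop}

\begin{proof}
The case $g=0$ is trivial, so assume by scaling that
$\EE(\bar\xi+P)|g|=1$. Define, in this order,
\begin{gather*}
 \varepsilon_1=\eta/C_0,\qquad T_1=\lceil4/\varepsilon_1\rceil,\qquad
 H_1=3K2^{T_1},\qquad\lambda=\eta/\log H_1,\\
 \varepsilon_2=\eta\lambda/C_0,\qquad
 T_2=\lceil160/\varepsilon_2^2\rceil+1,\qquad H=H_12^{T_2},\qquad
 \tau=(80H)^{-T_2-1},
\end{gather*}
and $\alpha=(\tau/2)^{T_1+T_2+1}$. Note that $\lambda\le\eta$.

A \emph{state} is a sample $Y$ of type $(N,p)$ and size $k$, together
with finitely valued random weights $w_i\in[0,H]$, such that the measure
$\nu=k^{-1}\sum_iw_i\delta_{Y_i}$ on $E$ satisfies
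\begin{equation}
\label{eq:state}
 \nu-P\text{ is a }\frac k{20H}\text{-noise},\qquad
 \EE\nu g=\EE\bar\xi g .
\end{equation}
The weights will be inverse inclusion probabilities, as in Horvitz and
Thompson \cite{HT52}. For a random function $F(y,w)$ that vanishes at
$y=\partial$, write
$$
 [F]=\EE\frac1k\sum_{i\le N}F(Y_i,w_i).
$$

\textbf{Step 1} (\emph{the initial state}). Apply Lemma \ref{lem:seed}
with $V=(\xi,g)$. Let $\preceq_i$ put $\xi_i$ on top and order the other
points by increasing $g$. Then $Q_i(\xi_i)\ge\theta$. By further
randomization we obtain i.i.d.\ Bernoulli variables $\beta_i$ of mean
$\theta$, independent of $V$, such that $\beta_i=1$ implies
$Y_i'=\xi_i$, and hence $Y_i=\xi_i$. Put $w_i=\beta_i/\theta\le3K$, so
that $\nu=(n\theta)^{-1}\sum_i\beta_i\delta_{\xi_i}$. Lemma
\ref{lem:thin}, applied to $\bar\xi$ and $\nu$ with $s=n\theta$, shows
that this is a state of type $(n,1)$.

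For each $i$, either $Y_i=\xi_i$, or $Y_i'\ne\xi_i$ and
$g^-(Y_i)\le g^-(Y_i')$. The sets $\{g^->z\}\setminus\{\xi_i\}$ are
initial segments. Therefore
$$
 [g^-]\le\EE\bar\xi g^-+2\,\EE Pg^-\le2 .
$$

\textbf{Step 2} (\emph{moves}). Suppose that alternative (i) of
Proposition \ref{prop:dich} holds for the sample of a state, some marks,
and some $r\le N/20$. Put $m=rp$ and let $0<\gamma\le1/2$. A \emph{move}
consists of the following operations. Permute the sample with its
weights, and discard the indices $i>r$. Using independent coins, keep
$Y_i$ with probability $(1+\gamma s_i)/2$, and otherwise replace it by
$\partial$. Replace $w_i$ by $w_i/(1+\gamma s_i)$.

The signs are uniform and independent of $Y_1,\ldots,Y_r$, so the result
is a sample of type $(r,p/2)$. For every $F$ defined before the move,
\begin{equation}
\label{eq:move}
 [F]_{\rm new}-[F]=\EE\frac1m\sum_{i\le r}
 \Big\{(1+\gamma s_i)F\Big(Y_i,\frac{w_i}{1+\gamma s_i}\Big)
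 -F(Y_i,w_i)\Big\}.
\end{equation}
In particular $\EE\nu\psi$ is unchanged for every random function $\psi$
defined before the move. A move at most doubles the weights. We shall
make at most $T_1+T_2$ moves, so the weights stay below $H$.

To check the noise condition, let
$\nu_1=m^{-1}\sum_{i\le r}w_i\delta_{Y_i}$ be the measure obtained after
discarding. By \eqref{eq:mac}, Lemma \ref{lem:thin} applies to
$\nu,\nu_1$ with $s=m/H\le k/(20H)$. By independence of the coins, it
then applies to $\nu_1,\nu_{\rm new}$ with $s=m/(5H)$. So
$\nu_{\rm new}-P$ is an $m/(25H)$-noise. The new size is $m/2$, and thus
\eqref{eq:state} is preserved.

\textbf{Step 3} (\emph{the negative part}). Apply Proposition
\ref{prop:dich} to the marks $g^-(Y_i)$, with $r=\lfloor\tau N\rfloor$
and $\varepsilon=\varepsilon_1$. If (i) holds, make a move with the
signs $-s_i$ and $\gamma=1/2$, and repeat. By \eqref{eq:move}, each move
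lowers $[g^-]$ by at least $\varepsilon_1/2$. After at most $T_1$ moves
we reach a state, of size $k_1$ say, in which (ii) holds. Its weights
are at most $H_1$. We obtain $a\ge0$ and $m_1\le\tau k_1$ with
$$
 [\,|g^--a|\,]+\|a\|_{m_1}\le\eta .
$$
Put $\psi=g+a$ and $G=\EE\nu\psi^+$. Then $[\psi^-]\le\eta$. Both
$\nu-P$ and $\bar Y-P$ are $m_1$-noises, so
$$
 G\le\EE\nu g^++\EE\nu a\le1+[a]+2\eta\le3+3\eta\le4 .
$$
Later moves do not change $G$.

\textbf{Step 4} (\emph{the positive part}). We continue until
\begin{equation}
\label{eq:goal}
 G\le[\psi]+28\eta .
\end{equation}
To this end consider the potential
$$
 \Phi=[\psi^+-\psi^-/\eta-\lambda\psi^+w\log w].
$$
At present $\Phi\ge-1-\lambda G\log H_1\ge-2$, and the moves below will
increase it. If $[\psi]\ge4$, then \eqref{eq:goal} holds and we stop.
Otherwise
$$
 \Phi\le2[\psi^+]-[\psi^-]/\eta\le8-[\psi^-]/(2\eta),
$$
so that
\begin{equation}
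\label{eq:range}
 \Phi\le8,\qquad[\psi^-]\le20\eta .
\end{equation}
Apply Proposition \ref{prop:dich} with $r=\lfloor N/(20H)\rfloor$,
$\varepsilon=\varepsilon_2$ and the marks
$$
 u_i=\psi^+(Y_i)(1+\lambda w_i)-\psi^-(Y_i)/\eta .
$$

If (i) holds, make a move with $\gamma=\varepsilon_2/8$ and repeat. By
\eqref{eq:move} and the bound $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, the
potential increases by
\begin{multline*}
 \EE\frac1m\sum_{i\le r}\big\{\gamma s_i(\psi^+-\psi^-/\eta)(Y_i)
 +\lambda\psi^+(Y_i)w_i\log(1+\gamma s_i)\big\}\\
 \ge\gamma\varepsilon_2-\gamma^2\lambda G\ge\varepsilon_2^2/16 .
\end{multline*}
By \eqref{eq:range}, this happens at most $T_2$ times.

If (ii) holds, there is $b\ge0$ with
$[\,|u^+-b|\,]+\|b\|_m\le\eta\lambda$, where $u^+=\psi^+(1+\lambda w)$.
Because $b\ge0$, we have
$$
 \lambda w(\psi^+-b)^+\le|u^+-b|
$$
at every sample point, however large its weight. Since $m\le k/(20H)$,
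both $\nu-P$ and $\bar Y-P$ are $m$-noises. Consequently
$$
 G\le\EE\nu b+\eta\le[b]+3\eta\le[u^+]+4\eta
 =[\psi^+]+\lambda G+4\eta .
$$
Together with $\lambda G\le4\eta$ and \eqref{eq:range}, this gives
\eqref{eq:goal}, and we stop.

\textbf{Step 5} (\emph{end of proof}). Every decision above depends only
on the laws of the variables, so the final type is nonrandom. As
$n\ge1/\alpha$, every block length $r$ is at least one and at least
$\tau N/2$. The final type therefore has $N\ge\alpha n$ and
$p\ge\alpha$.

Each move in Step 4 divides the size by at most $80H$. So the final size
satisfies $k/(20H)\ge\tau k_1\ge m_1$, and $\nu-P$ and $\bar Y-P$ are
still $m_1$-noises. By \eqref{eq:state} and \eqref{eq:goal},
$$
 \EE\bar\xi g=\EE\nu\psi-\EE\nu a\le[g]+[a]-\EE\nu a+28\eta
 \le[g]+30\eta . \qedhere
$$
\end{proof}

\subsection{Conclusion}

The error in Proposition \ref{prop:L1} involves $|g|$, whose mean can be
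much larger than the fluctuations of $g$. One more use of the dichotomy
corrects this.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $\eta=\delta/(70KC_0)$, and take $\alpha$ from Proposition
\ref{prop:L1}. Choose $p\le\alpha\wedge\frac12$ with
$2p^2\le\eta^2(\alpha^2\wedge K^{-1})$. Let $1\le N\le pn$, so that
$n\ge1/\alpha$.

Choose a supporting affine function $m\mapsto mg+z$ of $\Psi$ at the
point $(1-\delta)\bar\xi+\delta P$, with $(g,z)$ determined by $\xi$.
Let $W(N',p')$ be the maximum of $\EE\bar Yg$ over all couplings of $g$
with a sample of type $(N',p')$. Random subsampling and independent
thinning show that $W$ is nonincreasing in both arguments. Put
$\Delta=W(N,p)-\EE Pg\ge0$. Since $\EE\Psi(P_{N,p})\ge W(N,p)+\EE z$ and
$(1-\delta)(1+\delta)\le1$, it suffices to prove that
\begin{equation}
\label{eq:final}
 \EE\bar\xi g\le W(N,p)+\delta\Delta .
\end{equation}
We may assume that $\EE\bar\xi g\ge\EE Pg$, as otherwise this is
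trivial.

Fix $\varepsilon>\Delta$. Take a sample $Y$ of type $(N',2p)$ that is
independent of $g$, with $N'\ge3N$. Apply Proposition \ref{prop:dich} to
the marks $g(Y_i)$, with $r=N$. Alternative (i) is impossible: keeping
the points with $s_i=1$ would give a sample of type $(N,p)$ with value
at least $\EE Pg+\varepsilon$. So (ii) holds. The function $a$ is
bounded uniformly in $N'$, and $\bar Y\to P$ in mean as $N'\to\infty$.
For $N'$ large we thus obtain a finitely valued $a$ such that $g_0=g-a$
satisfies
$$
 \EE P|g_0|+\|a\|_{2Np}\le D:=2C_0\varepsilon .
$$
By \eqref{eq:scale} and the choice of $p$, every sample $Y$ of size at
least $\alpha^2n$ satisfies
\begin{equation}
\label{eq:asmall}
 |\EE(\bar Y-P)a|\le\eta D,\qquad\text{and also}\qquad
 |\EE(\bar\xi-P)a|\le\eta D .
\end{equation}

Next apply Lemma \ref{lem:seed} with $V=(\xi,a)$, ordering $E$ by
increasing $g_0$ in every coordinate. The resulting sample of type
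$(n,1)$ satisfies
$$
 \theta\,\EE\bar\xi g_0^+-2\,\EE Pg_0^-\le\EE\bar Yg_0
 \le W(N,p)-\EE Pa+D=\Delta+\EE Pg_0+D\le3D .
$$
Hence $\EE\bar\xi g_0^+\le15KD$. Moreover
$\EE\bar\xi g_0\ge\EE Pg_0-D\ge-2D$, by \eqref{eq:asmall} and our
assumption on $g$. Therefore $\EE(\bar\xi+P)|g_0|\le33KD$.

Finally apply Proposition \ref{prop:L1} to $g_0$. Its sample satisfies
$\EE\bar Yg\le W(N,p)$. By \eqref{eq:asmall},
$$
 \EE\bar\xi g\le W(N,p)+990K\eta D+2\eta D\le W(N,p)+29\delta\varepsilon .
$$
Letting $\varepsilon\downarrow\Delta$ gives \eqref{eq:final} with
$29\delta$ in place of $\delta$. The estimates above hold for any
finitely valued $g$ determined by $\xi$, and $\delta$ enters them only
through $\eta$. Defining $\alpha$ and $p$ from $\eta/29$ in place of
$\eta$ therefore gives \eqref{eq:final} itself.
\end{proof}

\section{Proof of Corollaries \ref{cor:min} and \ref{cor:order}}

\begin{proof}[Proof of Corollary \ref{cor:min}]
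By its definition, $\pen_{\Pi,c}$ satisfies \eqref{eq:code} with the
prior $\Pi$. It is valid by Theorem \ref{thm:fixed}. Conversely, take
$\Pi$ and $c$ from Theorem \ref{thm:path}(2). For every $f$ and
$j\le n$, multiplying \eqref{eq:code} by $c$ gives
$$
 c\,\{\ell_j(f)-\ell_j(f^\star)\}+c^2j\,h(f,f^\star)^2-\log^+B_j
 \le\pen(n,f)+1\quad\text{a.s.} \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Take the prior and the constant $c$ of Theorem \ref{thm:path}(2) for the
penalty $\omega(n,q(f))$, and put $C=4/c$. Let $n$ be so large that
$\omega(n,q^\star)\ge1$, and work on the event
$\{\log B_n<\omega(n,q^\star)\}$. For $q>q^\star$, \eqref{eq:code} gives
$$
 \sup_{f\in\MM_q}\ell_n(f)-\ell_n(f^\star)\le3\omega(n,q)/c
 <\pen(n,q)-\pen(n,q^\star).
$$
For $q<q^\star$, the left side is at most
$3\omega(n,q^\star)/c-cnh_0^2$, where $h_0>0$ is the Hellinger distance
from $f^\star$ to $\MM_{q^\star-1}$. This is less than
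$-\pen(n,q^\star)$ for all large $n$. Since $f^\star\in\MM_{q^\star}$,
it follows that $\hat q_n=q^\star$. The maximal inequality for $B_n$
gives the probability bound, and this bound tends to zero as
$n_0\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM99} A. Barron, L. Birg\'e and P. Massart, Risk bounds for
model selection via penalization, \emph{Probab. Theory Related Fields}
113 (1999), 301--413.

\bibitem{BC91} A. R. Barron and T. M. Cover, Minimum complexity density
estimation, \emph{IEEE Trans. Inform. Theory} 37 (1991), 1034--1054.

\bibitem{BHLL08} A. R. Barron, C. Huang, J. Q. Li and X. Luo, The MDL
principle, penalized likelihoods, and statistical risk, in
\emph{Festschrift for Jorma Rissanen}, Tampere, 2008.

\bibitem{BL14} W. Bednorz and R. Lata{\l}a, On the boundedness of
Bernoulli processes, \emph{Ann. of Math.} 180 (2014), 1167--1203.

\bibitem{BM22} W. Bednorz and R. Martynek, The suprema of infinitely
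divisible processes, \emph{Ann. Probab.} 50 (2022), 397--417.

\bibitem{BM93} L. Birg\'e and P. Massart, Rates of convergence for
minimum contrast estimators, \emph{Probab. Theory Related Fields} 97
(1993), 113--150.

\bibitem{CB14} S. Chatterjee and A. Barron, Information theoretic
validity of penalized likelihood, \emph{Proc. IEEE Int. Symp. Inform.
Theory} (2014), 3027--3031.

\bibitem{CS00} I. Csisz\'ar and P. C. Shields, The consistency of the
BIC Markov order estimator, \emph{Ann. Statist.} 28 (2000), 1601--1619.

\bibitem{FW26} X. Fang and T. Wang, A note on a result of Chen Li: the
thinning problem via the kernel method, arXiv:2609.18458 (2026).

\bibitem{GvH13} E. Gassiat and R. van Handel, Consistent order
estimation and minimal penalties, \emph{IEEE Trans. Inform. Theory} 59
(2013), 1115--1128.

\bibitem{GM19} P. D. Gr\"unwald and N. A. Mehta, A tight excess risk
bound via a unified PAC-Bayesian--Rademacher--Shtarkov--MDL complexity,
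\emph{Proc. Algorithmic Learning Theory} (2019).

\bibitem{HT52} D. G. Horvitz and D. J. Thompson, A generalization of
sampling without replacement from a finite universe, \emph{J. Amer.
Statist. Assoc.} 47 (1952), 663--685.

\bibitem{Li26} C. Li, On $p$-spread measures, arXiv:2609.08967 (2026).

\bibitem{Liu25} J. Liu, Simple and sharp generalization bounds via
lifting, preprint (2025).

\bibitem{LZ26} J. Liu and I. Zadik, A Bayesian proof of the Bernoulli
theorem, arXiv:2608.11031 (2026).

\bibitem{PP24} J. Park and H. T. Pham, On a conjecture of Talagrand on
selector processes and a consequence on positive empirical processes,
\emph{Ann. of Math.} 199 (2024), 1293--1321.

\bibitem{RR07} A. Rahimi and B. Recht, Random features for large-scale
kernel machines, \emph{Adv. Neural Inf. Process. Syst.} 20 (2007).

\bibitem{Ris86} J. Rissanen, Stochastic complexity and modeling,
\emph{Ann. Statist.} 14 (1986), 1080--1100.

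\bibitem{Str65} V. Strassen, The existence of probability measures with
given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{Tal87} M. Talagrand, Regularity of Gaussian processes,
\emph{Acta Math.} 159 (1987), 99--149.

\bibitem{Tal21} M. Talagrand, \emph{Upper and Lower Bounds for
Stochastic Processes}, 2nd ed., Springer, 2021.

\bibitem{vdG00} S. van de Geer, \emph{Empirical Processes in
M-Estimation}, Cambridge University Press, 2000.

\bibitem{vH25} R. van Handel, On the subgaussian comparison theorem,
arXiv:2512.18588 (2025).

\bibitem{VC91} V. N. Vapnik and A. Ya. Chervonenkis, The necessary and
sufficient conditions for consistency in the empirical risk minimization
method, \emph{Pattern Recognit. Image Anal.} 1 (1991), 283--305.

\bibitem{WS95} W. H. Wong and X. Shen, Probability inequalities for
likelihood ratios and convergence rates of sieve MLEs, \emph{Ann.
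Statist.} 23 (1995), 339--362.

\end{thebibliography}

\end{document}
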